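\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{times}
\usepackage[top=2cm, bottom=2.8cm, left=3cm, right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A Short Proof of Mass and Torus Stability]{A Short Proof of Positive Mass and Torus Stability Under Integral Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen-Bryden-Kazaras \cite{ABK} showed that, in dimension three, the positive mass theorem and the torus rigidity theorem are stable in H\"older norms, given an $L^3$ bound on Ricci curvature and an isoperimetric bound on metric balls. We prove both results by one short argument. Two elementary estimates show that a harmonic $1$-form whose covariant derivative is small in $L^2$ has almost constant length, and three such forms define the nearby flat metric. The resulting bounds are explicit, reach the H\"older exponent $\frac12$, and depend neither on the asymptotic falloff nor on the volume.
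\end{abstract}

\maketitle

\section{Introduction}

Among complete asymptotically flat $3$-manifolds with non-negative scalar curvature, only Euclidean space has zero mass, by the positive mass theorem of Schoen-Yau \cite{SY1} and Witten \cite{Witten}. The stability problem asks how close to Euclidean such a manifold must be when its mass is small. Bray-Finster \cite{BF} studied this with spinors and an isoperimetric hypothesis. Kazaras-Khuri-Lee \cite{KKL} obtained Gromov-Hausdorff stability under a lower Ricci bound, and Dong-Song \cite{DS1} obtained it in general after removing a region with small boundary. Under integral Ricci and isoperimetric bounds, Allen-Bryden-Kazaras \cite{ABK} proved H\"older stability, both for this problem and for its analogue on the torus. Our purpose is to give a much shorter proof of their two theorems.

As in \cite{ABK}, the mass enters through the following inequality of Bray-Kazaras-Khuri-Stern. The terminology is recalled in Section \ref{sec-Background}.

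\begin{thm}[{\cite[Theorem 1.2]{BKKS}, in the form of \cite[Theorem 1.1]{ABK}}]\label{t:BKKS}
If $(M,g)$ is an oriented asymptotically flat $3$-manifold of mass $m$, and $H_2(M;\Z)$ has no spherical classes, then each asymptotically linear harmonic function $u$ satisfies
\begin{equation}
    \int_M\left(\frac{|\nabla du|^2}{|du|}+R_g|du|\right)dV_g\le 16\pi m.
\end{equation}
\end{thm}

\begin{defn}
Let $\Lambda,\kappa>0$. We call a complete connected $3$-manifold $(M,g)$ without boundary \emph{$(\Lambda,\kappa)$-bounded} if $\|\Rc_g\|_{L^3}\le\kappa$ and, whenever a hypersurface $\Sigma$ divides a metric ball into open sets $\Omega_1$ and $\Omega_2$,
\begin{equation}\label{e:iso}
    \Area(\Sigma)\ge\Lambda\min\{|\Omega_1|,|\Omega_2|\}^{2/3}.
\end{equation}
We write $\mathcal{M}(\Lambda,\kappa)$ for the oriented, asymptotically flat, $(\Lambda,\kappa)$-bounded manifolds with $R_g\ge0$ and no spherical classes in $H_2(M;\Z)$.
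\end{defn}

Condition \eqref{e:iso} says that every ball has Neumann isoperimetric constant $IN_{3/2}\ge\Lambda$. Thus $\mathcal{M}(\Lambda,\kappa)$ contains the class $\mathcal{M}(b,\tau,\bar m,\Lambda,\kappa)$ of \cite{ABK} for all $b,\tau,\bar m$, and our first result contains \cite[Theorem 1.5]{ABK}. Throughout the paper, $c$ and $C$ are positive absolute constants.

\begin{thm}\label{t:mass}
Let $(M,g)\in\mathcal{M}(\Lambda,\kappa)$ have mass $m$, and put $\eta=\Lambda^{-1}(\kappa m)^{1/4}$. If $\eta\le c$, then there is a diffeomorphism $M\cong\R^3$ under which
\begin{equation}
    \|g-g_{\mathbb{E}}\|_{C^{0,\gamma}(\R^3)}\le C\big(\eta+\Lambda^{-1}\kappa^{1/2}\eta^{1/6}\big)\qquad\text{for all }\gamma\in(0,\tfrac12].
\end{equation}
In particular, given $\varepsilon>0$ there is $\delta=\delta(\Lambda,\kappa,\varepsilon)>0$ such that $m\le\delta$ implies $M\cong\R^3$ and $\|g-g_{\mathbb{E}}\|_{C^{0,\gamma}}<\varepsilon$.
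\end{thm}

Dong-Song \cite{DS2} recently showed that small mass and an integral curvature bound give bi-Lipschitz closeness to $\R^3$ with no isoperimetric or homological hypothesis. Their proof combines \cite{DS1} with harmonic radius estimates, compactness and Ricci flow. We use none of these, and we do not remove those hypotheses.

The second problem concerns the theorem of Schoen-Yau \cite{SY2} and Gromov-Lawson \cite{GL} that a torus with $R_g\ge0$ is flat. Stability in weaker topologies, under other hypotheses, is due to Honda-Ketterer-Mondello-Perales-Rigoni \cite{HKMPR}, Bryden-Chen \cite{BC} and Bryden-Xie \cite{BX}, among others. Here Stern's inequality takes the place of Theorem \ref{t:BKKS}.

\begin{thm}[{\cite[Theorem 1.1]{Stern}}]\label{t:Stern}
If $(M,g)$ is a closed oriented $3$-manifold and $u:M\to\R/\Z$ is harmonic and non-constant, then
\begin{equation}
    \int_M\left(\frac{|\nabla du|^2}{|du|}+R_g|du|\right)dV_g\le4\pi\int_{\R/\Z}\chi\big(u^{-1}(\theta)\big)\,d\theta.
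\end{equation}
\end{thm}

\begin{defn}
We write $\mathcal{N}(\Lambda,\kappa)$ for the closed, oriented, $(\Lambda,\kappa)$-bounded manifolds with $b_1(M)\ge3$ and no spherical classes in $H_2(M;\Z)$.
\end{defn}

Three classes in $H^1(M;\Z)$ whose cup product generates $H^3(M;\Z)$ are linearly independent. Hence $\mathcal{N}(\Lambda,\kappa)$ contains the class $\mathcal{N}(\Lambda,V,\kappa)$ of \cite{ABK} for every $V$, and the next two statements contain \cite[Theorem 1.11 and Corollary 1.12]{ABK}. We set $R_g^-=\max\{-R_g,0\}$.

\begin{thm}\label{t:torus}
Let $(M,g)\in\mathcal{N}(\Lambda,\kappa)$, and put $\eta=\Lambda^{-1}(\kappa\|R_g^-\|_{L^1})^{1/4}$. If $\eta\le c$, then $M$ is diffeomorphic to $\mathbb{T}^3$ and carries a flat metric $g_F$ with
\begin{equation}
    \|g-g_F\|_{C^{0,\gamma}}\le C\big(\eta+\Lambda^{-1}\kappa^{1/2}\eta^{1/6}\big)\qquad\text{for all }\gamma\in(0,\tfrac12].
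\end{equation}
In particular, given $\varepsilon>0$ there is $\delta=\delta(\Lambda,\kappa,\varepsilon)>0$ such that $\|R_g^-\|_{L^1}\le\delta$ implies $M\cong\mathbb{T}^3$ and $\|g-g_F\|_{C^{0,\gamma}}<\varepsilon$.
\end{thm}

\begin{cor}\label{c:torus}
If $(M_l,g_l)\in\mathcal{N}(\Lambda,\kappa)$ have volumes in $[V^{-1},V]$ and $\|R_{g_l}^-\|_{L^1}\to0$, then a subsequence converges in $C^{0,1/2}$ to a flat torus.
\end{cor}

The plan of controlling the Gram matrix of three harmonic forms, by integration by parts and a Morrey inequality, is that of \cite{ABK}. The simplification comes from measuring every estimate on a form $\omega$ against its own norm $\|\omega\|_{L^\infty}$, and applying it to a whole vector space of forms. The conclusion, that $|\omega|$ is almost constant, is then homogeneous in $\omega$, so no a priori bound on $\omega$ is needed. This removes the uniform asymptotic analysis of \cite{ABK} and, for the torus, the use of Petersen's compactness theorem \cite{Petersen}. Volume comparison and Poincar\'e inequalities also drop out, because the Morrey inequality can be read directly from \eqref{e:iso}.

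The techniques themselves are classical. Lemma \ref{l:Morrey} is an instance of the level set method of De Giorgi and Maz'ya \cite{Mazya}. Lemma \ref{l:L6} is an integral form of Bernstein's method, combined with interpolation by parts as in Hamilton \cite[Section 12]{Hamilton} and \cite[Proposition 5.4]{ABK}. Passing from forms of almost constant length to a coframe follows Bochner's proof that $b_1\le n$ when $\Rc\ge0$. For related arguments see Nagy-Vernicos \cite{NV}, Aubry-Colbois-Ghanaat-Ruh \cite{ACGR} and Carron-Mondello-Tewodrose \cite{CMT}. Bounds of the type \eqref{e:mu} below also appear in \cite{BX}.

Section \ref{sec-Background} fixes conventions. Sections \ref{sec-Morrey} and \ref{sec-Integral} prove the two estimates and combine them in Proposition \ref{p:flat}. Theorems \ref{t:mass} and \ref{t:torus} are deduced from it in Sections \ref{sec-Mass} and \ref{sec-Torus}.

\section{Background}\label{sec-Background}

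Manifolds are smooth, connected, complete and without boundary. We write $|\Omega|$ for volume, $\|\cdot\|_q$ for the $L^q$ norm, and $\osc_\Omega f=\sup_\Omega f-\inf_\Omega f$, and we omit $dV_g$. A $1$-form is \emph{harmonic} if it is closed and co-closed. A class in $H_2(M;\Z)$ is \emph{spherical} if it is non-zero and represented by an embedded sphere.

On a flat manifold $\R^3/\Gamma$, with $\Gamma$ a discrete group of translations, we identify a $2$-tensor $h$ with its matrix in Euclidean coordinates. Using the flat distance $d$, we set
\begin{equation}
    \|h\|_{C^{0,\gamma}}=\sup|h|+\sup_{x\ne y}\frac{|h(x)-h(y)|}{d(x,y)^\gamma}.
\end{equation}
Treating $d\le1$ and $d>1$ separately gives $\|h\|_{C^{0,\gamma}}\le3\|h\|_{C^{0,1/2}}$ for $\gamma\le\frac12$. So only $\gamma=\frac12$ needs to be considered.

We call $(M,g)$ \emph{asymptotically flat} if $R_g$ is integrable and the complement of a compact set has coordinates $x\in\R^3\setminus B_1(0)$ in which $\partial^k(g_{ij}-\delta_{ij})=O(|x|^{-\tau-k})$ for $k=0,1,2$ and some $\tau>\frac12$. There are then harmonic functions $u^1,u^2,u^3$ on $M$, asymptotic to $x^1,x^2,x^3$, with $|du^i-dx^i|\to0$ at infinity; see \cite{Bartnik} or \cite[Section 2]{KKL}. The \emph{asymptotically linear harmonic functions} are the combinations $a_iu^i$ with $a\in\R^3$ and $|a|=1$. Each is asymptotic to a coordinate function of a rotated chart.

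We need two simple facts about a harmonic $1$-form $\omega$. First, $\nabla\omega=0$ almost everywhere on the zero set of $\omega$, so
\begin{equation}\label{e:weight}
    \|\nabla\omega\|_2^2\le\|\omega\|_\infty\int_{\{\omega\neq0\}}\frac{|\nabla\omega|^2}{|\omega|}.
\end{equation}
Second, let $M$ be oriented and $\omega=du$, with $u$ valued in $\R$ or $\R/\Z$. If $\Sigma$ is a compact component of a regular level set, the closed form $*\omega$ has integral $\int_\Sigma|\omega|>0$ over $\Sigma$, so $[\Sigma]\ne0$. Therefore
\begin{equation}\label{e:euler}
    \chi(\Sigma)\le0\quad\text{if $H_2(M;\Z)$ has no spherical classes.}
\end{equation}

\begin{rmrk}
In \cite{BKKS} the mass inequality is stated on an exterior region. The topology of that region serves only to bound the Euler characteristics of level sets from above, and \eqref{e:euler} does this on all of $M$. This accounts for the form of Theorem \ref{t:BKKS}; see also \cite[Theorem 2.4]{KKL}.
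\end{rmrk}

\section{A Morrey Inequality}\label{sec-Morrey}

The isoperimetric hypothesis is used only through the following lemma.

\begin{lem}\label{l:Morrey}
If \eqref{e:iso} holds in a metric ball $B\subset M$, then every $f\in C^\infty(M)$ satisfies
\begin{equation}
    \Lambda\osc_Bf\le C\min\left\{|B|^{1/6}\|\nabla f\|_6,\ \|\nabla f\|_2^{1/2}\|\nabla f\|_6^{1/2}\right\},
\end{equation}
where the norms are taken over $B$.
\end{lem}

\begin{proof}
Assume $f$ is not constant on $B$. Subtract a median, so that $\{f>0\}$ and $\{f<0\}$ each fill at most half of $B$. By symmetry it suffices to bound $\sup_Bf$. For $k\ge1$ put
\begin{equation}
    v_k=2^{-k}|B|,\qquad t_k=\min\big\{t\ge0:\ |B\cap\{f>t\}|\le v_k\big\}.
\end{equation}
Then $t_1=0$ and $t_k\nearrow\sup_Bf$. For a regular value $t\in(t_k,t_{k+1})$, the volume of $B\cap\{f>t\}$ lies between $v_{k+1}$ and $|B|/2$. By \eqref{e:iso}, the area of $B\cap\{f=t\}$ is then at least $\Lambda v_{k+1}^{2/3}$. The coarea formula and H\"older's inequality give
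\begin{equation}
    \Lambda v_{k+1}^{2/3}(t_{k+1}-t_k)\le\int_{B\cap\{f>t_k\}}|\nabla f|\le v_k^{1-1/q}\|\nabla f\|_q.
\end{equation}
Taking $q=6$ and $q=2$, and summing over $k$, we find
\begin{equation}
    \Lambda\sup_Bf\le2\sum_{k\ge1}\min\left\{v_k^{1/6}\|\nabla f\|_6,\ v_k^{-1/6}\|\nabla f\|_2\right\}.
\end{equation}
Using the first entry for all $k$ gives the first bound. For the second bound, use the first entry when $v_k\le(\|\nabla f\|_2/\|\nabla f\|_6)^3$ and the second entry otherwise, and sum the two geometric series.
\end{proof}

\section{Integral Estimates For Harmonic Forms}\label{sec-Integral}

In this section $(M,g)$ is a $3$-manifold which is either closed or asymptotically flat. The curvature hypothesis is used only through the next lemma, which needs no Sobolev inequality.

\begin{lem}\label{l:L6}
Suppose $\|\Rc\|_3\le\kappa$. If $\omega$ is a harmonic $1$-form with $|\omega|\le1$, then $f=|\omega|^2$ satisfies
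\begin{equation}
    \|\nabla f\|_6\le C\kappa^{1/2}(\osc_Mf)^{1/6}.
\end{equation}
\end{lem}

\begin{proof}
The tensor $S=\nabla\omega$ is symmetric and trace-free. In dimension three $|\Rm|\le C|\Rc|$, so the Ricci identity shows that $E_{kij}=\nabla_kS_{ij}-\nabla_iS_{kj}$ satisfies $|E|\le C|\Rc|$. The same bound holds for its trace $D_i=g^{kj}E_{kij}=\nabla^kS_{ki}$. Commuting derivatives once more,
\begin{equation}
    \nabla^k\nabla_kS_{ij}=\nabla^kE_{kij}+\nabla^k\nabla_iS_{kj}=\nabla^k\big(E_{kij}+g_{ki}D_j\big)+(\Rm*S)_{ij},
\end{equation}
where $\Rm*S$ is a sum of contractions of $\Rm\otimes S$. In other words,
\begin{equation}\label{e:system}
    \Delta S=\Div A+Z,\qquad|A|\le C|\Rc|,\qquad|Z|\le C|\Rc||S|.
\end{equation}
Fix a smooth compactly supported $\phi:M\to[0,1]$, and set
\begin{equation}
    P=\phi^3|S||\nabla S|,\qquad Q=\phi|S|,\qquad a=\kappa^{1/2}+\|\nabla\phi\|_6,\qquad X=\max\{\|Q\|_6,a\}.
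\end{equation}
We integrate by parts three times.

First, test \eqref{e:system} against $T=\phi^6|S|^2S$ to get $\int\langle\nabla S,\nabla T\rangle=\int\langle A,\nabla T\rangle-\int\langle Z,T\rangle$. Pointwise,
\begin{equation}
    \langle\nabla S,\nabla T\rangle\ge P^2-6|\nabla\phi|PQ^2,\qquad|\nabla T|\le3PQ+6|\nabla\phi|Q^3,\qquad|S||T|\le Q^4.
\end{equation}
Apply H\"older's inequality with $P\in L^2$, $\Rc\in L^3$ and $Q,\nabla\phi\in L^6$. Since $\|\Rc\|_3\le a^2$ and $a\le X$,
\begin{equation}
    \|P\|_2^2\le C\int\Big(|\nabla\phi|PQ^2+|\Rc|\big(PQ+|\nabla\phi|Q^3+Q^4\big)\Big)\le C\big(aX^2\|P\|_2+a^2X^4\big).
\end{equation}
Hence $\|P\|_2\le CaX^2$.

Second, since $S=\nabla\omega$ and $|\omega|\le1$,
\begin{equation}
    \int Q^6=-\int\big\langle\omega,\Div(\phi^6|S|^4S)\big\rangle\le C\int\big(PQ^3+|\nabla\phi|Q^5\big)\le CaX^5.
\end{equation}
As also $a^6\le aX^5$, we have $X^6\le CaX^5$. Therefore $X\le Ca$ and $\|P\|_2\le Ca^3$.

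Third, $|\nabla f|\le2|S|$ and $|\nabla^2f|\le2|\nabla S|+2|S|^2$, so
\begin{equation}
\begin{split}
    \int\phi^6|\nabla f|^6&=-\int(f-\inf f)\Div\big(\phi^6|\nabla f|^4\nabla f\big)\\
    &\le C\osc_Mf\int\big(PQ^3+Q^6+|\nabla\phi|Q^5\big)\le Ca^6\osc_Mf.
\end{split}
\end{equation}
If $M$ is closed, take $\phi=1$. Otherwise take $\phi=1$ inside the coordinate sphere $\{|x|=r\}$ and $\phi=0$ outside $\{|x|=2r\}$, with $|\nabla\phi|=O(r^{-1})$. Then $\|\nabla\phi\|_6=O(r^{-1/2})$, and we let $r\to\infty$.
\end{proof}

Together the two lemmas produce the flat metric.

\begin{prop}\label{p:flat}
Let $(M,g)$ be $(\Lambda,\kappa)$-bounded and let $\mu\ge0$. Suppose $\mathcal{H}$ is a $3$-dimensional space of bounded harmonic $1$-forms such that
\begin{equation}\label{e:mu}
    \|\nabla\omega\|_2^2\le\mu\|\omega\|_\infty^2\qquad\text{for all }\omega\in\mathcal{H}.
\end{equation}
If $\eta=\Lambda^{-1}(\kappa\mu)^{1/4}\le c$, then there is a diffeomorphism $M\cong\R^3/\Gamma$, with $\Gamma$ a discrete group of translations, under which the coordinate forms $dy^i$ span $\mathcal{H}$ and the flat metric $g_F=\sum_i(dy^i)^2$ satisfies
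\begin{equation}
    \|g-g_F\|_{C^{0,1/2}}\le C\big(\eta+\Lambda^{-1}\kappa^{1/2}\eta^{1/6}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\omega\in\mathcal{H}$ have $\|\omega\|_\infty=1$, and put $f=|\omega|^2$. Then $\|\nabla f\|_2\le2\mu^{1/2}$ by \eqref{e:mu}, and $\|\nabla f\|_6\le C\kappa^{1/2}$ by Lemma \ref{l:L6}. Since balls exhaust $M$, the second bound of Lemma \ref{l:Morrey} gives $\osc_Mf\le C_0\eta$ for an absolute constant $C_0$. Lemma \ref{l:L6} now improves to $\|\nabla f\|_6\le C\kappa^{1/2}\eta^{1/6}$, and we insert this in the first bound of Lemma \ref{l:Morrey}. By homogeneity, for every $\omega\in\mathcal{H}$ and every ball $B$,
\begin{align}
    \osc_M|\omega|^2&\le C_0\,\eta\,\|\omega\|_\infty^2,\label{e:global}\\
    \osc_B|\omega|^2&\le C\Lambda^{-1}\kappa^{1/2}\eta^{1/6}\,|B|^{1/6}\|\omega\|_\infty^2.\label{e:local}
\end{align}

Take $c=1/(4C_0)$. Then \eqref{e:global} gives $|\omega|^2\ge\frac34\|\omega\|_\infty^2$ everywhere, so evaluation at any point of $M$ is an isomorphism from $\mathcal{H}$ to the cotangent space. Choose a basis $\omega^1,\omega^2,\omega^3$ of $\mathcal{H}$ which is orthonormal at one point, and let $G^{ij}=g(\omega^i,\omega^j)$. For a unit vector $a\in\R^3$, the form $\omega=a_i\omega^i$ has length $1$ at that point, so $\|\omega\|_\infty^2\le\frac43$. Since $|\omega|^2=a_ia_jG^{ij}$, inequality \eqref{e:global} yields, in operator norm,
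\begin{equation}\label{e:C0}
    |G-I|\le\tfrac43C_0\eta\le\tfrac13\qquad\text{on }M.
\end{equation}

The frame dual to the $\omega^i$ is bounded by \eqref{e:C0}, hence complete, and it commutes because $d\omega^i=0$. Its flows define an action of $\R^3$ on $M$ with open orbits, which is transitive because $M$ is connected. Thus $M\cong\R^3/\Gamma$ with $\Gamma$ discrete and $\omega^i=dy^i$. In these coordinates $g$ has matrix $G^{-1}$. So $|g-g_F|\le C\eta$ and $\frac34g_F\le g\le\frac32g_F$.

Finally, let $x,y\in M$ be at $g_F$-distance $r>0$. The $g$-ball $B=B_{2r}(x)$ contains $y$ and lies in a $g_F$-ball of radius $3r$, so $|B|\le Cr^3$. Applying \eqref{e:local} to the forms $a_i\omega^i$ gives
\begin{equation}
    |G(x)-G(y)|\le C\Lambda^{-1}\kappa^{1/2}\eta^{1/6}\,r^{1/2}.
\end{equation}
The same bound holds for $G^{-1}(x)-G^{-1}(y)=G^{-1}(x)\big(G(y)-G(x)\big)G^{-1}(y)$, which completes the proof.
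\end{proof}

\section{Harmonic Functions and Small Mass}\label{sec-Mass}

It remains to check \eqref{e:mu} in each of the two settings.

\begin{proof}[Proof of Theorem \ref{t:mass}]
Let $\mathcal{H}$ be the span of $du^1,du^2,du^3$. The length of $\omega=a_i\,du^i$ tends to $|a|$ at infinity, so $\mathcal{H}$ is $3$-dimensional and its elements are bounded. If $|a|=1$, then $\|\omega\|_\infty\ge1$. Since $R_g\ge0$, Theorem \ref{t:BKKS} and \eqref{e:weight} give
\begin{equation}
    \|\nabla\omega\|_2^2\le16\pi m\|\omega\|_\infty\le16\pi m\|\omega\|_\infty^2.
\end{equation}
By homogeneity, \eqref{e:mu} holds with $\mu=16\pi m$, and Proposition \ref{p:flat} applies after adjusting $c$ and $C$. The elements of $\Gamma$ are the periods of $(dy^1,dy^2,dy^3)$. These vanish because the forms in $\mathcal{H}$ are exact. Hence $M\cong\R^3$ and $g_F=g_{\mathbb{E}}$.
\end{proof}

\section{Harmonic Forms on the Torus}\label{sec-Torus}

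\begin{proof}[Proof of Theorem \ref{t:torus}]
A non-zero harmonic $1$-form with integer periods is $\omega=du$ for a non-constant harmonic map $u:M\to\R/\Z$. By Theorem \ref{t:Stern}, \eqref{e:euler} and \eqref{e:weight},
\begin{equation}
    \|\nabla\omega\|_2^2\le\|\omega\|_\infty\int_MR_g^-|\omega|\le\|R_g^-\|_1\|\omega\|_\infty^2.
\end{equation}
This inequality is homogeneous, so it holds for harmonic forms with rational periods. By the Hodge theorem, these are dense in the space of all harmonic $1$-forms, which has finite dimension $b_1(M)\ge3$. So \eqref{e:mu} holds with $\mu=\|R_g^-\|_1$ on the whole space. Apply Proposition \ref{p:flat} to any $3$-dimensional subspace. Since $M\cong\R^3/\Gamma$ is compact, it is a torus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:torus}]
For large $l$ we have $M_l=\R^3/\Gamma_l$, where $\Gamma_l$ has covolume between $(CV)^{-1}$ and $CV$, and $\|g_l-g_{\mathbb{E}}\|_{C^{0,1/2}}\to0$. Let $\xi$ be a non-zero vector of the dual lattice $\Gamma_l^*$. The function $f=\cos(2\pi\xi\cdot y)$ on $M_l$ has oscillation $2$, and $|\nabla f|\le C|\xi|$. Lemma \ref{l:Morrey} with $B=M_l$ gives $|\xi|\ge c\Lambda V^{-1/3}$.

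By Mahler's theorem \cite[Chapter V]{Cassels}, a sequence of lattices with bounded covolume and with shortest vectors bounded away from zero subconverges to a lattice. We apply this to $\Gamma_l^*$. Along a subsequence, then, $\Gamma_l=L_l\Gamma$ for a fixed lattice $\Gamma$ and linear maps $L_l\to I$. It follows that $L_l^*g_l\to g_{\mathbb{E}}$ in $C^{0,1/2}(\R^3/\Gamma)$.
\end{proof}

\end{document}
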